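\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcnc}{\textsf{MCNC}}
\newcommand{\ssnc}{\textsf{SSNC}}

\title{Clustering Without Hallucination:\\ A Greedy Algorithm for Node-Capacitated Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In node-capacitated network design, $k$ demands must be routed simultaneously through a cheap set of nodes in an undirected $n$-node graph, where all nodes have the same capacity. Krishnaswamy, Nagarajan, Pruhs and Stein approximated the cost within $O(\log^2 n\log^2 k)$ while exceeding the capacities by a factor $O(\log^6 n\log^4 k)$. We give a short, self-contained proof of their theorem, with the smaller factors $O(\log^2 k)$ and $O(\log n\log k+\log^3 k)$. For a single sink, the factors drop from $O(\log^2 n)$ and $O(\log^3 n)$ to $O(\log k)$ and $O(\log n)$.

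The algorithm is deterministic and needs only shortest paths and sorting. The analysis uses an exponential potential, a ball-growing argument, and the fact that graphs without short cycles are sparse.
\end{abstract}

\section{Introduction}

Node capacities put two goals of network design in conflict. Routes should share nodes to save cost, but no node may be shared too heavily. Krishnaswamy, Nagarajan, Pruhs and Stein~\cite{KNPS} proved that both goals can be met up to poly-logarithmic factors. This paper gives an elementary proof of that result.

An instance of \emph{multicommodity node-capacitated network design} (\mcnc) has an undirected graph $G=(V,E)$ on $n$ nodes, costs $c_v\ge0$, a capacity $q$, and $k$ requests $(s_i,t_i,d_i)$ with demands $0<d_i\le q$. A solution is a node set $U$ together with one $s_i$--$t_i$ path in $G[U]$ for each request. Its cost is $c(U)=\sum_{v\in U}c_v$. The \emph{load} of a node is the total demand of the paths that contain it, and should be at most $q$. A \emph{$(\beta,\gamma)$ bicriteria approximation algorithm} runs in polynomial time, pays at most $\beta$ times the optimum, and keeps all loads at most $\gamma q$.

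The problem comes from energy-efficient routing. There, an idle router costs nothing, and a router $v$ with load $x>0$ costs $c_v(\sigma+x^\alpha)$, for a constant $\alpha>1$. A reduction of Andrews, Antonakopoulos and Zhang~\cite{AAZ}, written out for nodes in \cite[Theorem~1]{KNPS}, turns a $(\beta,\gamma)$ algorithm with $\gamma\ge\log n$ into an $O(\beta\gamma^\alpha)$-approximation for the total energy. We need it only for Corollary~\ref{cor:energy}.

\medskip\noindent\emph{Preliminary simplifications.}
The nodes $s_i,t_i$ are the \emph{terminals}. As in \cite{KNPS}, we make them distinct by attaching zero-cost leaves, so that $n\ge 2k$. We assume $k\ge2$. Logarithms are to base 2, and $d(R)$ is the total demand of a set $R$ of requests.

We compare against a cheapest set $U^*$ that can carry the demands even when they may be split among several paths, and write $\opt=c(U^*)$. This can only strengthen the guarantees. By flow decomposition, there are random simple $s_i$--$t_i$ paths $P_i^*$ in $G[U^*]$ with
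\begin{equation}\label{eq:opt}
\sum_{i} d_i\,\Pr[v\in P_i^*]\le q\qquad\text{for every node }v.
\end{equation}
These paths appear only in the analysis. We assume that $\opt>0$ and that we know a number $B\in[\opt,2\opt]$. Appendix~\ref{app:guess} removes both assumptions by a routine search.

\medskip\noindent\emph{The single-sink problem} (\ssnc).
In this version all requests end at the same node $t$, which is free and may carry any load. So \eqref{eq:opt} is required only for $v\ne t$.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:ss}
\ssnc{} has a deterministic $(O(\log k),\,O(\log n))$ bicriteria approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:mc}
\mcnc{} has a deterministic $(O(\log^2 k),\,O(\log n\log k+\log^3k))$ bicriteria approximation algorithm.
\end{theorem}

Since $k\le n$, these imply the two main theorems of \cite{KNPS}, whose bounds are $(O(\log^2n),O(\log^3n))$ and $(O(\log^2n\log^2k),O(\log^6n\log^4k))$. Theorem~\ref{thm:mc} does not depend on Theorem~\ref{thm:ss}. We prove the latter first because it shows the method in a few lines.

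The single-sink proof in \cite{KNPS} rests on confluent flows, low-load set cover and partial node-weighted Steiner trees. The multicommodity proof calls that algorithm repeatedly, together with a rounding theorem for unsplittable flow, to form clusters. It then connects the clusters using a partition along minimum cuts, random sampling (``hallucination''), linear programming, cut sparsification and the flow-cut gap. We keep the plan of clustering and then connecting, but use none of these tools. Three ideas take their place.

First, each node has a \emph{price}, which reflects both its cost and how often it has been bought. A bound on the total price paid then controls cost and congestion at once.

Second, clusters grow by greedy merges. One lemma shows that among $m$ clusters there is always a merge of price $O(1/m)$ per cluster that involves only $O(q)$ unresolved demand. A cluster stops initiating merges when it becomes large, and we then call it a \emph{hub}. If the total demand is $D$, there are $O(D/q)$ hubs.

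Third, we buy a path between two hubs only when they have no short connection with spare capacity. A girth argument shows that this happens $O(D/q)$ times. While a constant fraction of the demand is waiting, some waiting request has a path of price $O(q/D)$. So these purchases have constant total price, and no sampling is needed.

Applying the reduction above to both versions of the problem, as is done in \cite{KNPS}, gives the following.

\begin{corollary}\label{cor:energy}
Energy-efficient routing with node costs has an $O(\log^{3\alpha+2}n)$-approximation algorithm, and an $O(\log^{\alpha+1}n)$-approximation algorithm when there is a single sink.
\end{corollary}

The exponents in \cite{KNPS} are $10\alpha+4$ and $3\alpha+2$, respectively.

\subsection{Related Work}

The closest work is \cite{KNPS}, and we know of no later simplification or improvement of it. Besides the overall plan, we take four ideas from that paper: grow clusters to demand about $q$; treat a cluster according to where its requests lead; use the optimal paths of those requests to certify a cheap merge; and drop some requests, serving a constant fraction of the demand per round. The edge-capacitated problem was treated earlier in \cite{AAZ} and by Antoniadis et al.~\cite{AIK}, who introduced hallucination. For non-uniform energy functions, the ratios in \cite{EKLS,LLN} depend polynomially on the cost parameters, and are incomparable with ours.

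Greedy merging along \emph{spiders}, that is, unions of paths to a common center, is due to Klein and Ravi~\cite{KR}. Ravi et al.~\cite{RMRRH} limited the number of legs to handle degree bounds. Analyses of spiders by growing balls appear in Guha et al.~\cite{GMNS} and Chekuri et al.~\cite{CHKS}. Lemma~\ref{lem:spider} is a version of that argument with a weight limit. Exponential prices are standard in routing~\cite{AAFPW}. They are combined with costs in the low-load set cover algorithm of Babenko et al.~\cite{BGGN}, as adapted in \cite{KNPS}.

Our routing step builds on the greedy spanner of Alth\"ofer et al.~\cite{ADDJS}. The device of retiring congested spanner edges, and counting the others by girth, comes from dynamic graph algorithms. We follow the form given by Kyng, Meierhans and Z\"ocklein~\cite{KMZ}, who simplified a construction of Chen et al.~\cite{CKLMP}. Girth has also been used to pay for connections in online Steiner forest~\cite{AAB}, and recently in buy-at-bulk network design~\cite{GH}. Our contribution is to make these tools work together under node capacities, chiefly through the rule for closing hubs in \S\ref{sec:cluster} and the choice of the cheapest request in \S\ref{sec:route}. We prove everything needed for Theorems~\ref{thm:ss} and~\ref{thm:mc}.

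\section{Single-Sink Node-Capacitated Network Design}\label{sec:ss}

We first set up the prices and the merging lemma, which serve both problems.

\medskip\noindent{\bf Pieces and prices.}
Our algorithms buy a sequence of connected node sets, called \emph{pieces}, and output their union. Pieces may overlap. Let $u_v$ be the number of pieces bought so far that contain $v$. The current \emph{price} of $v$ is
\[
\lambda_v=\frac{c_v}{B}+\frac{2^{u_v}}{\Phi},\qquad\text{where }\ \Phi=\sum_{x\in V}2^{u_x}.
\]
The price of a set $S$ is $\lambda(S)=\sum_{v\in S}\lambda_v$. Prices are positive, and at all times
\begin{equation}\label{eq:two}
\lambda(U^*)\le 2 .
\end{equation}
Each request will be routed inside the union of certain pieces, which are said to \emph{serve} it.

\begin{lemma}\label{lem:price}
Suppose that the prices of the pieces, each taken at its time of purchase, sum to at most $\Pi$, and that each piece serves demand at most $Lq$. Then the solution costs at most $\Pi B$, and every load is at most $(\log n+2\Pi)Lq$.
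\end{lemma}
\begin{proof}
The cost bound follows from $c(S)\le B\lambda(S)$. Buying $S$ increases $\Phi$ by $\sum_{v\in S}2^{u_v}\le\lambda(S)\Phi$. Hence at the end $2^{u_v}\le\Phi\le ne^{\Pi}$, and $u_v\le\log n+2\Pi$. Every request routed through $v$ is served by one of the $u_v$ pieces containing $v$.
\end{proof}

\begin{definition}[Cluster]
A \emph{cluster} is a set of terminals. We start with singletons, and \emph{merge} several clusters into one by buying a piece that contains a terminal of each. The pieces \emph{of} a cluster are those bought in all the merges that formed it. Their union is its \emph{body}.
\end{definition}

By induction, a cluster with at least two terminals has a connected body that contains all its terminals.

\subsection{Finding a Cheap Merge}

\begin{lemma}\label{lem:spider}
We are given clusters $T_1,\dots,T_m$ with weights $w_j>0$ and target sets $Y_j\subseteq V$, and a bound $W$. Suppose there exist random simple paths $Q_j$ in $G[U^*]$, from $T_j$ to $Y_j$, such that
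\begin{equation}\label{eq:witness}
\sum_j w_j\Pr[v\in Q_j]\le W\qquad\text{for every node }v.
\end{equation}
Let $\rho=6/m$. In polynomial time, and without knowing the $Q_j$, we can find one of the following:
\begin{itemize}
\item[(a)] a path of price at most $\rho$ from some $T_j$ to $Y_j$;
\item[(b)] a set $A\subseteq\{1,\dots,m\}$ with $|A|\ge2$ and $\sum_{j\in A}w_j\le W$, and a connected set of price at most $\rho|A|$ that meets $T_j$ for every $j\in A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta_j(v)$ be the least price of a path from $T_j$ to $v$, counting both ends, or $\infty$ if there is no such path. We test for (a) directly, so assume that $\delta_j>\rho$ on $Y_j$ for all $j$. Define
\[
y_j(v)=\min\{\rho,\delta_j(v)\}-\min\{\rho,\delta_j(v)-\lambda_v\}\ \in[0,\lambda_v].
\]
This is the part of the price of $v$ that lies in the ball of radius $\rho$ around $T_j$. Along a path $v_1,\dots,v_r$ from $T_j$ to $Y_j$, we have $\delta_j(v_1)-\lambda_{v_1}=0$, and $\delta_j(v_h)-\lambda_{v_h}\le\delta_j(v_{h-1})$ for $h>1$. Telescoping gives $\sum_h y_j(v_h)\ge\min\{\rho,\delta_j(v_r)\}=\rho$. Apply this to $Q_j$, take expectations, and sum over $j$. By \eqref{eq:two},
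\[
\sum_{v\in U^*}\sum_j\Pr[v\in Q_j]\,y_j(v)\ \ge\ m\rho\ =\ 6\ \ge\ 3\lambda(U^*).
\]
So for some node $v$ the inner sum is at least $3\lambda_v$. By \eqref{eq:witness}, the fractional knapsack problem
\[
\max\Big\{\sum_j z_jy_j(v)\ :\ \sum_j z_jw_j\le W,\ \ 0\le z_j\le1\Big\}
\]
then has value at least $3\lambda_v$. We find such a node by solving this problem for every $v$, taking items in decreasing order of $y_j(v)/w_j$.

The greedy solution has at most one fractional item, and that item is worth at most $\lambda_v$. Let $A$ consist of the indices with $z_j=1$ and $y_j(v)>0$. Then $\sum_{j\in A}w_j\le W$ and $\sum_{j\in A}y_j(v)\ge2\lambda_v$, which forces $|A|\ge2$. For $j\in A$, the condition $y_j(v)>0$ gives $\delta_j(v)-\lambda_v<\rho$, and hence $\delta_j(v)-\lambda_v\le\rho-y_j(v)$. The union of cheapest paths from these $T_j$ to $v$ therefore has price at most
\[
\lambda_v+\sum_{j\in A}(\delta_j(v)-\lambda_v)\ \le\ \lambda_v+\rho|A|-2\lambda_v\ \le\ \rho|A|.\qedhere
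\]
\end{proof}

Both algorithms apply Lemma~\ref{lem:spider} repeatedly to a collection of \emph{active} clusters, and buy the piece it finds.

\begin{lemma}\label{lem:harmonic}
Suppose that we start with at most $2k$ active clusters, and that their number falls by at least $1$ in outcome (a) and by at least $|A|-1$ in outcome (b). Then the total price is $O(\log k)$.
\end{lemma}
\begin{proof}
Since $|A|\le2(|A|-1)$, a step that reduces the number from $m$ to $m'$ has price at most $12(m-m')/m\le12\sum_{j=m'+1}^m1/j$. The total is at most $12\sum_{j=1}^{2k}1/j$.
\end{proof}

\subsection{The Single-Sink Algorithm}

Delete $t$ from $G$, from $U^*$ and from the paths $P_i^*$. Let $Y$ be the set of its former neighbors. Each source begins as an active cluster, and the weight $w(T)$ of a cluster is the total demand of its sources. While active clusters remain, apply Lemma~\ref{lem:spider} to them, with all targets equal to $Y$ and $W=q$, and buy the piece found.
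\begin{itemize}
\item In outcome (a), the path leads from a cluster $T$ to $Y$. Route the sources of $T$ to $t$ through the body of $T$ and this path. The cluster $T$ is no longer active.
\item In outcome (b), merge the clusters indexed by $A$ into one active cluster.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
For a cluster $T$, choose $s_i\in T$ with probability $d_i/w(T)$ and follow $P_i^*$. For these random paths, \eqref{eq:witness} follows from \eqref{eq:opt}, so Lemma~\ref{lem:spider} applies. Every cluster has weight at most $q$, and each piece serves the sources of just one final cluster. The total price is $O(\log k)$ by Lemma~\ref{lem:harmonic}. Now apply Lemma~\ref{lem:price} with $L=1$, and add the free node $t$ to the solution.
\end{proof}

\section{Multicommodity Node-Capacitated Network Design}\label{sec:mc}

\noindent{\bf Roadmap.}
The algorithm runs in rounds. In a round, $R$ denotes the set of requests not yet routed, and $D=d(R)$. The clustering step (\S\ref{sec:cluster}) routes some requests inside small clusters, and places both terminals of some others in hubs. The routing step (\S\ref{sec:route}) connects the hubs. Together they route demand at least $D/16$. Each round forms its own clusters and uses only its own pieces, but the prices carry over from round to round.

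\subsection{Clustering}\label{sec:cluster}

\begin{definition}[Light clusters and hubs]
The \emph{size} of a cluster is the sum of the demands of its terminals. A cluster is \emph{light} if its size is at most $q$, and is a \emph{hub} otherwise. A request is \emph{incident} to a cluster if it has a terminal there.
\end{definition}

\begin{theorem}\label{thm:cluster}
In polynomial time, and at total price $O(\log k)$, we can partition the terminals of $R$ into clusters, and partition $R$ into \emph{local}, \emph{kept} and \emph{dropped} requests, so that:
\begin{enumerate}
\item[(i)] The local requests are routed, and each piece serves at most $q$ of their demand.
\item[(ii)] Both terminals of a kept request lie in hubs. The kept requests incident to any one hub have demand at most $7q$.
\item[(iii)] There are at most $\min\{k,\,2D/q\}$ hubs.
\item[(iv)] The local and kept requests together have demand at least $D/8$. If $D\le q/2$, all requests are local.
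\end{enumerate}
\end{theorem}

\noindent{\bf Overview of the algorithm.}
A light cluster whose requests lead to hubs may have no cheap way to reach other light clusters. We must let it join a hub, and yet keep hubs from growing too large. We therefore let it join only if at least half of its unresolved demand leads to hubs. That demand is then safely kept. Once a hub has gained enough in this way, we can afford to drop its remaining requests, which stops its growth.

\medskip\noindent{\bf The algorithm.}
Initially every terminal of $R$ is a singleton cluster, and every request of $R$ is \emph{pending}. For a light cluster $T$, let $w(T)$ be the demand of the pending requests incident to $T$, so $w(T)\le q$. A cluster $T$ is \emph{active} if it is light and $w(T)>0$. Each hub has a counter, its \emph{intake}, which is zero when the hub forms. Repeat the following while some request is pending.
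\begin{enumerate}
\item For each active cluster $T$, divide its incident pending requests into two groups, according to whether the other terminal lies in a hub or in a light cluster. Let $R_T$ be a group of larger demand, and let $Y_T$ be the set of the other terminals of the requests in $R_T$.
\item Apply Lemma~\ref{lem:spider} to the active clusters, with weights $w(T)$, targets $Y_T$ and $W=4q$, and buy the piece found. In outcome (b), merge the clusters indexed by $A$. In outcome (a), the path leads from some $T$ to a terminal in $Y_T$; merge $T$ with the cluster of that terminal. If that cluster was already a hub, we say that it \emph{absorbs} $T$, and we add $w(T)$ to its intake.
\item A pending request with both terminals in the same light cluster becomes \emph{local}, and is routed in the body of that cluster. A pending request with both terminals in hubs, equal or not, becomes \emph{kept}.
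\item If the intake of a hub is now at least $2q$, \emph{close} that hub: every pending request incident to it becomes \emph{dropped}.
\end{enumerate}

\noindent{\bf Analysis.}
At the start of an iteration, every pending request joins two different clusters, at least one of them active. Two hubs never merge. A closed hub has no pending requests, so it contains no target and never changes again.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
We first check that Lemma~\ref{lem:spider} applies. For an active cluster $T$, choose $i\in R_T$ with probability $d_i/d(R_T)$, and let $Q_T$ follow $P_i^*$ from its end in $T$. We have $w(T)\le2d(R_T)$, and a request belongs to at most two sets $R_T$. So by \eqref{eq:opt},
\[
\sum_T w(T)\Pr[v\in Q_T]\ \le\ 2\sum_T\sum_{i\in R_T}d_i\Pr[v\in P_i^*]\ \le\ 4q .
\]
In outcome (a), an active cluster merges with another active cluster or with a hub. In outcome (b), $|A|$ active clusters merge. Steps 3 and 4 make no cluster active. Thus there are at most $2k$ iterations, and the total price is $O(\log k)$ by Lemma~\ref{lem:harmonic}.

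\emph{Property (i).} The clusters that own a given piece form a chain under inclusion. Every local request served by the piece has its terminals in the largest light cluster of this chain, whose size is at most $q$.

\emph{Property (ii).} The first statement holds by Step 3. Fix a hub $H$, and consider the light clusters $T$ that were merged to form $H$ or were later absorbed by it. Measure $w(T)$ just before that merge. The clusters that formed $H$ have total weight at most $4q$. The absorbed clusters have total weight less than $3q$, because the intake is below $2q$ before each absorption. A kept request incident to $H$ was still pending just before its terminal entered $H$, and so is counted in one of these weights. The same is true of a request dropped when $H$ closes. Hence the kept requests incident to $H$ have demand at most $7q$, and so do the requests dropped when $H$ closes.

\emph{Property (iii).} The sizes of all clusters sum to $2D$. Each hub has size more than $q$, and thus has at least two terminals.

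\emph{Property (iv).} When a hub absorbs $T$, the set $R_T$ must be the group that leads to hubs. All requests of $R_T$ therefore become kept in that iteration, and their demand is at least $w(T)/2$. So the absorptions by a closed hub have caused demand at least $q$ to become kept, while closing it drops at most $7q$. A request becomes kept only once, so the dropped demand is at most $7$ times the kept demand. This gives the bound $D/8$. If $D\le q/2$, no hub can form, so no request is kept or dropped.
\end{proof}

\subsection{Routing Across Clusters}\label{sec:route}

\begin{theorem}\label{thm:route}
Given the clustering of Theorem~\ref{thm:cluster}, in polynomial time and at total price $O(1)$ we can route all kept requests except for demand at most $D/16$. Each piece serves $O(q\log k)$ of the demand so routed.
\end{theorem}

\noindent{\bf The algorithm.}
Let $\ell=2\lceil\log k\rceil$ and $\Delta=2240$. We build a multigraph $\Gamma$ on the hubs. Its edges are called \emph{links}, and initially there are none. Each link corresponds to a piece that is a path in $G$ between terminals of its two hubs. A link is \emph{full} once demand at least $\ell q$ has been routed over it. A kept request is \emph{eligible} if it is not yet routed and each of its hubs has fewer than $\Delta$ links. Repeat the following while the eligible requests have demand more than $D/32$.
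\begin{enumerate}
\item Choose the eligible request $i$ whose cheapest $s_i$--$t_i$ path in $G$ has the least current price.
\item If the hubs of $s_i$ and $t_i$ are not joined in $\Gamma$ by a path of at most $\ell$ non-full links, buy that cheapest path and add it to $\Gamma$ as a link.
\item Route $i$ along a path of at most $\ell$ non-full links. This path is empty if the two hubs coincide.
\end{enumerate}
In Step 3, the links used and the bodies of the hubs visited form a connected subgraph of $G$ that contains $s_i$ and $t_i$. The actual route is any simple $s_i$--$t_i$ path in this subgraph. It is served by those links and by the pieces of those hubs.

\begin{lemma}\label{lem:links}
At most $5D/q$ links are bought.
\end{lemma}
\begin{proof}
Each request uses at most $\ell$ links, so at most $\ell D/(\ell q)=D/q$ links become full.

Let $\Gamma'$ consist of the hubs and the links that never become full. It has no loops. It also has no cycle of length at most $\ell$, where two parallel links count as a cycle. Indeed, the last link of such a cycle would not have been bought in Step 2.

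Repeatedly delete from $\Gamma'$ a vertex of degree at most 2. Suppose that a nonempty graph of minimum degree at least 3 remains. From any of its vertices there are at least $3\cdot2^{\ell/2-1}>k$ non-backtracking walks of length $\ell/2$. There are at most $k$ hubs, so two of these walks end at the same hub. Their union contains a cycle of length at most $\ell$, a contradiction. Hence every vertex is deleted, and $\Gamma'$ has at most twice as many links as hubs. By Theorem~\ref{thm:cluster}(iii), this is at most $4D/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
Each iteration routes one request, so the running time is polynomial.

\emph{Price.} By \eqref{eq:opt} and \eqref{eq:two}, at all times
\[
\sum_i d_i\,\E[\lambda(P_i^*)]\ \le\ q\,\lambda(U^*)\ \le\ 2q .
\]
The eligible requests have demand more than $D/32$, so one of them has a path of price at most $64q/D$. By Lemma~\ref{lem:links}, the total price is at most $320$.

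\emph{Unrouted demand.} By Lemma~\ref{lem:links}, at most $10D/(\Delta q)$ hubs reach $\Delta$ links. By Theorem~\ref{thm:cluster}(ii), the kept requests incident to these hubs have demand at most $70D/\Delta=D/32$. All other unrouted kept requests are eligible when the loop ends, so their demand is at most $D/32$.

\emph{Demand served.} A full link is never used again, so a link serves at most $(\ell+1)q$. A request that visits a hub either uses one of its at most $\Delta$ links or has both terminals in it. So the pieces of a hub each serve at most $\Delta(\ell+1)q+7q=O(q\log k)$. No piece belongs to two hubs.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
By Theorems~\ref{thm:cluster} and~\ref{thm:route}, a round routes demand at least $D/8-D/16=D/16$, at price $O(\log k)$. Initially $D\le kq$. After $O(\log k)$ rounds we have $D\le q/2$, and by Theorem~\ref{thm:cluster}(iv) one more round routes all remaining requests. The total price is thus $\Pi=O(\log^2k)$. Each piece is used only in its own round, where it serves demand $O(q\log k)$. By Lemma~\ref{lem:price}, the cost is $O(\log^2k)\cdot\opt$, and every load is $O\big((\log n+\log^2k)\log k\big)\cdot q$.
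\end{proof}

\section{Conclusions}

Greedy choices under one system of node prices suffice for node-capacitated network design. The single-sink cost factor $O(\log k)$ is optimal up to a constant unless $\mathrm{P}=\mathrm{NP}$, because the case of large $q$ contains set cover~\cite{KR}. The extra factor $\log k$ in the multicommodity cost comes from restarting the clustering in each round, and we do not know whether it is necessary. The question of non-uniform capacities, raised in \cite{KNPS}, is not addressed by our argument.

\appendix
\section{Estimating the Optimum}\label{app:guess}

Run the algorithm for every value $B=2^jc_v$ with $c_v>0$ and $0\le j\le\lceil\log n\rceil$. If $\opt>0$, one of these values lies in $[\opt,2\opt]$, since $\opt$ is between $1$ and $n$ times the largest node cost in $U^*$. To cover the case $\opt=0$, also run the algorithm with $B=1$ on the subgraph of zero-cost nodes, provided it contains the terminals. In that case \eqref{eq:two} holds in this run, and the output has cost zero.

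Abandon a run if the search in Lemma~\ref{lem:spider} fails, or if in \S\ref{sec:route} no eligible request has a path of price at most $64q/D$. The set $U^*$ is used only to show that these searches succeed. So every completed run obeys the stated load bound, and the run with the correct guess completes. Return the cheapest completed solution. Each run buys polynomially many pieces, so all prices have polynomial bit length.

\end{document}
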